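\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{question}{Question}
\newtheorem*{question*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\intr}{Int}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Expansive $\Z^2$-actions on manifolds]{Expansive $\Z^2$-actions on manifolds\\of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B05, 37C85; Secondary 37B45, 57S30}
\keywords{Expansive action; commuting homeomorphisms; sphere; Plykin attractor; near-homeomorphism}

\begin{abstract}
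We study the problem of determining which manifolds admit expansive actions of abelian groups. We prove that every closed piecewise-linear manifold of dimension at least three admits an expansive action of $\Z^2$ by homeomorphisms. This includes all closed $3$-manifolds, all closed smooth manifolds of higher dimension, and in particular the spheres $\mathbb{S}^n$ with $n \geq 3$. As a consequence, every finitely generated nilpotent group which is not virtually cyclic acts expansively on each of these manifolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the existence problem for expansive group actions on manifolds. An action $\alpha$ of a group on a compact metric space is called \emph{expansive} if there is $\delta > 0$ such that any two distinct points $x,y$ satisfy $d(\alpha_\gamma(x),\alpha_\gamma(y)) > \delta$ for some element $\gamma$ of the group. A homeomorphism is expansive if the $\Z$-action it generates is expansive.

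For a single homeomorphism, expansiveness imposes strong restrictions on the manifold. Hiraide \cite{hiraide} and Lewowicz \cite{lewowicz} proved that expansive homeomorphisms of closed surfaces are conjugate to pseudo-Anosov maps, so that $\mathbb{S}^2$ has none. Vieitez \cite{vieitez} proved that an expansive diffeomorphism of a closed $3$-manifold with no wandering points is conjugate to an Anosov diffeomorphism. Franks and Robinson \cite{franks-robinson} found a three-dimensional example with wandering points. Whether $\mathbb{S}^3$ admits an expansive homeomorphism is a well-known question (see e.g.\ \cite{artigue}).

For larger groups, Ward asked whether the circle admits an expansive action of a nilpotent group. Connell, Furman and Hurder showed that it does not (see the account in \cite{swxx}). This has been extended to polycyclic groups \cite{swxx}, and to groups of subexponential growth acting on Suslinian continua \cite{lsxx}. Among algebraic actions, Bhattacharya \cite{bhattacharya} showed that an expansive action of a virtually nilpotent group by automorphisms of a connected Lie group always contains an expansive element. On general compact spaces, by contrast, $\Z^2$ behaves quite differently from $\Z$. Shi and Zhou constructed an expansive $\Z^2$-action on an infinite-dimensional continuum, and Mouron constructed continua which admit expansive actions of $\Z^{d+1}$ but not of $\Z^d$ (see \cite{swxx} for both, and also \cite{meyerovitch-tsukamoto}). These results leave open the higher-dimensional form of Ward's question.

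\begin{question*}
Which closed manifolds admit an expansive action of an abelian, or nilpotent, group? In particular, does $\mathbb{S}^n$?
\end{question*}

We answer this question for piecewise-linear (PL) manifolds of dimension at least three. By Theorem~\ref{thm:main}, \emph{every} closed PL manifold of dimension $n \geq 3$ admits an expansive action of $\Z^2$. All smooth manifolds and all $3$-manifolds have PL structures. We are not aware of any earlier construction of an expansive abelian action on a closed manifold which was not already known to carry an expansive homeomorphism. Our actions are only continuous, and our method does not apply to surfaces.

The closest precedents for the construction are the example of Franks and Robinson \cite{franks-robinson}, and Mouron's expansive homeomorphism of a two-dimensional plane continuum \cite{mouron}. In both, nearby wandering points are separated either in the future by an attractor or in the past by a repeller, because the two associated foliations are in general position. We use this mechanism with Plykin attractors \cite{plykin}. Each of these detects only one coordinate of a wandering point. However, $\Z^2$ has infinitely many directions in which to go to infinity, so we can use as many attractors as we need and position their foliations independently. The difficulties are to insert the attractors without changing the manifold, and to separate the new wandering points which each insertion creates.

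Section~\ref{sec:prelim} contains definitions and a criterion for expansiveness. In Section~\ref{sec:plugs} we show how to insert a Plykin attractor into a $\Z^2$-action. Section~\ref{sec:funnels} contains the main technical result, Proposition~\ref{prop:separate}, which makes an action expansive near a prescribed wandering cell. In Section~\ref{sec:triangulated} we construct, on any closed PL manifold of dimension at least three, an action for which finitely many such cells suffice. The main theorem is proved in Section~\ref{sec:main}, and we close with some questions.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $n \geq 3$ and $G = \Z^2 \subset \R^2$. An \emph{action} is an action $\gamma \mapsto \alpha_\gamma$ of $G$ by homeomorphisms, and a \emph{fixed point} of an action is a point fixed by all of $G$. For $S \subseteq \R^2$ we put $\alpha_S(C) = \bigcup_{\gamma \in S \cap G} \alpha_\gamma(C)$. For sets $C_i$ and a compact set (or point) $K$, we write $C_i \to K$ if each neighborhood of $K$ contains all but finitely many $C_i$. A \emph{cone} is a closed convex cone in $\R^2$ which has non-empty interior and contains no line.

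An action is \emph{proper} on an invariant set $Y$ if each compact subset of $Y$ meets only finitely many of its translates. If $Y$ is a manifold, then $Y \to Y/G$ is in this case a covering map of manifolds, since $G$ is torsion-free. An invariant set is \emph{cocompact} if it equals $\alpha_G(C)$ for some compact $C$. A \emph{translation chart} is an invariant open set which is equivariantly homeomorphic to $\R^2 \times \R^{n-2}$, with $G$ translating the first factor.

A \emph{cell} in an $n$-manifold $M$ is the image of the closed unit ball under an embedding $\R^n \to M$. A compact set is \emph{cellular} if it has arbitrarily small neighborhoods which are cells. A \emph{near-homeomorphism} between compact metric spaces is a uniform limit of homeomorphisms. We will use the following classical results.
\begin{enumerate}[label=(T\arabic*)]
\item \label{T:dim} A closed set of dimension at most $n-2$ does not separate a connected $n$-manifold \cite{hurewicz-wallman}.
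\item \label{T:cellular} If $K \subset M$ is cellular and $U$ is a neighborhood of $K$, there is a continuous surjection $M \to M$ which is the identity off $U$ and whose only possible non-degenerate point-inverse is $K$ \cite{brown-schoenflies}.
\item \label{T:collar} A locally collared closed subset of a metric space is collared \cite{brown-collar}.
\item \label{T:limit} If the bonding maps of an inverse sequence of compact metric spaces are near-homeomorphisms, then so are the projections from the inverse limit to the factor spaces \cite{brown-limit,ancel}.
\end{enumerate}

An action on a compact metric space $X$ is \emph{expansive near} $x \in X$ if there are a neighborhood $U$ of $x$ and $\delta > 0$ such that any two distinct points of $U$ are moved more than $\delta$ apart by some element of $G$.

\begin{lem}
\label{lem:criterion}
An action $\alpha$ on a compact metric space $X$ is expansive in each of the following cases.
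\begin{enumerate}
\item It is expansive on a closed invariant set $K$, and $X \sm K = \alpha_G(C)$ for a compact set $C$ near each point of which $\alpha$ is expansive.
\item It is expansive on closed invariant sets $K$ and $K'$, where $X = K \cup K'$ and $K \cap K'$ is a finite set of fixed points.
\item There are a basis $g,h$ of $G$, fixed points $v_\pm$, and a compact set $T = \alpha_h(T)$ on which $\alpha_h$ is expansive, with the following properties: $X = \alpha_G(T) \cup \{v_\pm\}$; $\alpha_{kg}(T) \to v_\pm$ as $k \to \pm\infty$; and $T$ meets $\{v_\pm\} \cup \bigcup_{k \neq 0} \alpha_{kg}(T)$ in a finite set $T_0$ of points fixed by $\alpha_h$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), compactness gives $\delta > 0$ such that each point of $C$ can be moved more than $\delta$ apart from any other point of $X$. A pair which is not contained in $K$ has a translate with one point in $C$.

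Next, suppose $\Z$ or $G$ acts expansively on a compact space, and let $\Phi$ be a finite set of fixed points. An orbit which stays close enough to $\Phi$ stays close to a single point of $\Phi$, by continuity of the generators, and hence equals that point. So the complement of $\Phi$ is cocompact. Now (2) follows from (1), since $K' \sm K$ is cocompact and open in $X$.

For (3), let $K = \alpha_G(T_0) \cup \{v_\pm\}$. The set $K \sm \{v_\pm\}$ consists of finitely many orbits of isolated points of $K$, so $\alpha$ is expansive on $K$ by (1). The set $T \sm T_0$ is open in $X$ and cocompact under $\alpha_h$, so (1) applies again.
\end{proof}

\section{Plykin attractors and sockets}
\label{sec:plugs}

We treat two linear models together. In each, $L$ is a homeomorphism of $Z$ with attractor $J$.
\begin{itemize}
\item The \emph{half-space}: $Z = [0,\infty) \times \R^{n-1}$, $L(x) = x/2$, $J = \{0\}$, and $D_r = \{x \in Z : |x| \leq r\}$.
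\item The \emph{slab}: $Z = [0,1] \times \R^{n-1}$, $L(t,c) = (t,c/2)$, $J = [0,1] \times \{0\}$, and $D_r = \{(t,c) \in Z : |c| \leq r\}$.
\end{itemize}
We also write points of $Z$ as $(t,y,z)$ with $z \in \R^{n-2}$, and we let $Z^0$ be the surface $\{z = 0\}$.

\begin{lem}
\label{lem:model}
In either model there are a homeomorphism $F$ of $Z$, a one-dimensional compact invariant set $\Lambda \subset Z^0$, a finite set $Q \subset Z^0$ of fixed points, and a closed invariant set $\Sigma \subset Z \sm \partial Z$ of dimension $n-2$, such that:
\begin{enumerate}
\item $F$ halves the coordinate $z$, and $F = L$ on $\partial Z$ and outside some $D = D_{r_0}$;
\item $F$ is expansive on $\Lambda$, and $\Lambda \cap \partial Z = J \cap \partial Z$;
\item $\Sigma \cap Z^0 = Q$, and $F^k(C) \to \Lambda$ as $k \to +\infty$ for each compact $C \subset Z \sm \Sigma$;
\item the set $A$ of points with bounded backward orbit is the disjoint union of $\Lambda$ and invariant open disks in $Z^0 \sm \partial Z$ (the \emph{lakes}), one around each point of $Q$, on each of which $F$ is conjugate to $x \mapsto 2x$ on $\R^2$; and
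\item there are $\delta > 0$, a bounded open set $O \subset Z \sm (\partial Z \cup \Lambda \cup \Sigma)$ disjoint from its iterates, and a homeomorphism $\chi = (\chi_1,\ldots,\chi_n) \colon O \to \R^n$, such that $\chi_1(x) = \chi_1(x')$ whenever $x,x' \in O$ and $|F^k(x) - F^k(x')| \leq \delta$ for all $k \geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following standard properties of Plykin's diffeomorphism $P$ of $\mathbb{S}^2$ (see \cite{plykin} and \cite[\S 17.2]{katok-hasselblatt}), replacing it by a power if necessary. It preserves orientation, and its non-wandering set consists of a one-dimensional hyperbolic attractor $\Lambda$ and four fixed sources. In particular $P$ is expansive on $\Lambda$, the attractor attracts every compact set containing no source, and $\mathbb{S}^2 \sm \Lambda$ is the union of the basins of the sources. Each source is joined to a fixed point of $\Lambda$ by an invariant arc which otherwise lies in its basin (a free stable separatrix). Finally, a neighborhood of $\Lambda$ is foliated by stable manifolds, and points near $\Lambda$ whose forward orbits stay sufficiently close lie on the same local leaf.

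Call one source $\infty$. For the half-space, cut the sphere open along the arc from $\infty$ to $\Lambda$, and delete $\infty$. For the slab, first pass to the double cover branched over $\infty$ and one other source, and replace $P$ by the square of a lift and $\Lambda$ by its preimage. Then cut along both lifts of the arc, and delete the two resulting copies of $\infty$. In either case $P$ induces a homeomorphism of a surface $X$ homeomorphic to $Z^0$. Let $Q$ be the set of remaining sources, and let $A \subset X$ be the union of $\Lambda$ and their basins.

The orbit space $(X \sm A)/P$ is a torus cut along one or two disjoint essential circles. So it consists of one or two annuli, each covered by a strip. The same holds for $(Z^0 \sm J)/L$. Hence there is a homeomorphism $X \sm A \to Z^0 \sm J$ conjugating $P$ to $L$. For the slab, we choose it so that the two sides of each cut go to the same boundary line. It then extends continuously along $\partial X$. Keep this homeomorphism on $\partial X$ and on the part of $X$ corresponding to the closure of $Z^0 \sm D_1$, and redefine it on the remaining disk by the Schoenflies theorem. This identifies $X$ with $Z^0$ in such a way that $P = L$ on $\partial Z^0$ and outside a compact set.

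Now $L^{-1} \circ P$ is supported in a closed disk and is the identity on its boundary. By the Alexander trick, there is an isotopy $\omega_r$, $r \geq 0$, through such homeomorphisms, with $\omega_r = L^{-1} \circ P$ for $r \leq 1$ and $\omega_r = \mathrm{id}$ for $r \geq 2$. For $x \in Z^0$ and $z \in \R^{n-2}$, put
\[ F(x,z) = (L(\omega_{|z|}(x)),z/2), \qquad \Sigma = \bigcup_{k \geq 0} F^{-k}(Q \times \{|z| \leq 1\}). \]
The set $\Sigma$ is a finite union of graphs of continuous functions of $z$. Properties (1)--(4) follow because $F(x,z) = (P(x),z/2)$ for $|z| \leq 1$. For (5), let $O$ be the product of $\{|z| < 1\}$ with a small wandering box of the stable foliation, and let $\chi_1$ be the coordinate transverse to the leaves.
\end{proof}

By (3), $F$ generates a proper $\Z$-action on $Z \sm (\Lambda \cup \Sigma)$. By (1), we have $F(D_r) = L(D_r) \subset D_r$ for $r \geq r_0$. So for $x \notin A$, the point $L^k(F^{-k}(x))$ is the same for all $k \geq 0$ with $F^{-k}(x) \notin D$. Denoting it by $\theta(x)$, we obtain a homeomorphism
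\[ \theta \colon Z \sm A \to Z \sm J \quad\textrm{with}\quad \theta \circ F = L \circ \theta, \]
whose inverse is obtained by exchanging $F$ and $L$. It preserves the coordinate $z$, and it is the identity on $\partial Z \sm J$ and outside $D$.

\begin{defn}
\label{def:socket}
Let $\alpha$ be an action on a closed $n$-manifold $M$, and let $g,h$ be a basis of $G$. A \emph{socket} consists of a continuous injection $\iota \colon Z \to M$ and elements $\gamma_k \in kg + \Z h$, $k \in \Z$, with $\gamma_0 = 0$, such that, writing $\iota_k = \alpha_{\gamma_k} \circ \iota$:
\begin{enumerate}
\item $\alpha_h \circ \iota = \iota \circ L$, and the sets $\iota_k(Z \sm \partial Z)$ are pairwise disjoint;
\item the differences $\gamma_{k+1} - \gamma_k$ are bounded; and
\item there are fixed points $v_\pm$ with $\iota_k(D_r) \to v_\pm$ as $k \to \pm\infty$, for every $r$.
\end{enumerate}
For $B \subseteq Z$ we write $B^* = \bigcup_k \iota_k(B)$.
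\end{defn}

By invariance of domain, the sets $\iota_k(Z \sm \partial Z)$ are open. They miss $(\partial Z)^*$ and $v_\pm$.

\begin{lem}
\label{lem:plug}
Given a socket, there is an action $\alpha'$ on $M$ which agrees with $\alpha$ off $(Z \sm \partial Z)^*$ and satisfies
\begin{equation}
\label{eq:plug}
\alpha'_\gamma \circ \iota_k = \iota_l \circ F^m \quad\textrm{whenever}\quad \gamma + \gamma_k = \gamma_l + mh.
\end{equation}
It is expansive on $(\Lambda \cup Q)^* \cup \{v_\pm\}$. The map
\[ \Theta \colon M \sm (A^* \cup \{v_\pm\}) \to M \sm (J^* \cup \{v_\pm\}) \]
which equals $\iota_k \circ \theta \circ \iota_k^{-1}$ on $\iota_k(Z \sm A)$, and the identity elsewhere, is a homeomorphism conjugating $\alpha'$ to $\alpha$.
\end{lem}

We say that $\alpha'$ is obtained by \emph{plugging} the socket.

\begin{proof}
The action $\alpha$ satisfies \eqref{eq:plug} with $L$ in place of $F$, and $F = L$ on $\partial Z$. So the formula defines an action by bijections. For a fixed $\gamma$, the exponent $m$ is bounded independently of $k$, by Definition~\ref{def:socket}(2). Thus $\alpha_{-\gamma} \circ \alpha'_\gamma$ is obtained by combining the maps $\iota_k \circ L^{-m} \circ F^m \circ \iota_k^{-1}$. Each of these extends by the identity to a homeomorphism of $M$ which moves only points of $\iota_k(D_r \sm \partial Z)$, with $r$ independent of $k$. These sets are disjoint and their diameters tend to $0$, so $\alpha'_\gamma$ is a homeomorphism.

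Expansiveness follows from Lemma~\ref{lem:criterion}(3), with $T = \iota(\Lambda \cup Q)$. The last assertion follows from the properties of $\theta$, since the sets $\iota_k(D)$ form a locally finite family in $M \sm \{v_\pm\}$.
\end{proof}

\section{Funnels and local expansiveness}
\label{sec:funnels}

In this section $\alpha$ is an action on a closed $n$-manifold $M$.

\begin{defn}
A \emph{funnel} is a triple $(Y,v,S)$, where $Y$ is a connected invariant open set on which $\alpha$ is proper, $v$ is a fixed point, and $S$ is a cone, such that for each compact $C \subset Y$ we have $\alpha_\gamma(C) \to v$ as $\gamma \to \infty$ in $S \cap G$. The sets $\alpha_S(C)$, with $C \subset Y$ compact, are the \emph{horns} of the funnel.

A cell $E \subset Y$ is \emph{small} if it is disjoint from its other translates and from some translation chart contained in $Y$.
\end{defn}

Note that $v \notin Y$, that a finite union of horns is a horn, and that $H \cup \{v\}$ is compact for each horn $H$.

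\begin{prop}
\label{prop:separate}
Let $(Y,v,S)$ be a funnel, and let $E \subset Y$ be a small cell. There are an action $\beta$ on $M$ and a continuous surjection $\pi \colon M \to M$ such that:
\begin{enumerate}
\item $\pi \circ \beta_\gamma = \alpha_\gamma \circ \pi$ for all $\gamma$, and $\pi^{-1}(x)$ is a singleton for each $x \neq v$;
\item $\beta$ agrees with $\alpha$ off $Y$, and $\pi$ is the identity off some horn; and
\item $\beta$ is expansive on $\pi^{-1}(v)$, and is expansive near each point of $\pi^{-1}(\intr E)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first plug $4n$ sockets, in $4n$ different directions. We then reposition the resulting stable foliations so that together they separate the points of $E$ and of all the lakes.

\medskip
\noindent \textbf{Step 1.}
Let $R = \R^2 \times \R^{n-2}$ be a translation chart in $Y \sm E$. For $j = 1,\ldots,4n$, choose distinct primitive vectors $h_j \in \intr S$, vectors $g_j$ such that $g_j,h_j$ is a basis of $G$, and points $z_j \in \R^{n-2}$ at mutual distances at least $1$. The tubes
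\[ T_j = \{(ah_j + bg_j,z) \in R : a \in \R,\ |(b,z - z_j)| \leq \tfrac{1}{3}\} \]
and their distinct translates form a locally finite family of disjoint closed subsets of $Y$.

Let $Z$ be the half-space. Define $\iota^j \colon Z \sm \{0\} \to T_j$ in polar coordinates, using $a = -\log_2 |x|$ and a diffeomorphism from a closed hemisphere to a closed ball. Choose the latter so that $\iota^j$ preserves orientation. Put $\iota^j(0) = v$. Let $\gamma^j_k = kg_j + \nu|k|h_j$, with the integer $\nu$ so large that all $\gamma^j_k$ lie in $S$.

Each set $\iota^j_k(D_r)$ is contained in $\{v\} \cup \bigcup_{m \geq 0} \alpha_{mh_j}(C)$ for some compact $C \subset Y$. Since $S$ is a cone containing $h_j$, it follows that for fixed $j,k,r$,
\begin{equation}
\label{eq:horn}
\begin{gathered}
\alpha_\gamma(\iota^j_k(D_r)) \to v \textrm{ as } \gamma \to \infty \textrm{ in } S, \textrm{ and} \\
\alpha_S(\iota^j_k(D_r)) \sm \{v\} \textrm{ lies in a horn}.
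\end{gathered}
\end{equation}
In particular we have $4n$ sockets, with $v_\pm = v$. They lie in invariant sets which meet only at $v$, so we may plug all of them. Call the resulting action $\alpha'$. For the rest of this proof, $B^*$ denotes $\bigcup_{j,k} \iota^j_k(B)$.

By Lemma~\ref{lem:plug}, there is a homeomorphism $M \sm A^* \to M \sm \{v\}$ conjugating $\alpha'$ to $\alpha$. Sending $A^*$ to $v$ extends it to a continuous map $\pi_0 \colon M \to M$. By \eqref{eq:horn}, $\pi_0$ is the identity off a horn. By Lemmas~\ref{lem:plug} and \ref{lem:criterion}(2), $\alpha'$ is expansive on $(\Lambda \cup Q)^*$.

Let $Y' = Y \sm (\Lambda \cup \Sigma)^*$, an $\alpha'$-invariant open set. Since $n \geq 3$, both $Y'$ and $Y' \cap R$ are connected, by \ref{T:dim}. The action $\alpha'$ is proper on the complement in $Y$ of the translates of the open tubes, where it equals $\alpha$. By Lemma~\ref{lem:model}(3), it is also proper on each set $Y' \cap \alpha_G(T_j)$. These finitely many invariant sets are closed in $Y'$ and cover it, so $\alpha'$ is proper on $Y'$.

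\begin{claim}
\label{claim:limits}
Let $C \subset Y'$ be compact. Then:
\begin{enumerate}[label=(\alph*)]
\item $\alpha'_S(C)$ lies in a horn;
\item $\alpha'_\gamma(C) \to \Lambda^*$ as $\gamma \to \infty$ in $S$; and
\item $\alpha'_\gamma(C) \to v$ along any sequence in $S$ whose distance from each of the rays $[0,\infty)h_j$ tends to infinity.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:limits}]
This is clear if $C$ misses the translates of the open tubes. Splitting $C$ into finitely many pieces and dropping the index $j$, we may therefore assume that $C = \iota_k(C')$, where $C' \subset D_r \sm \Sigma$ is compact and $r \geq r_0$. Write $\gamma + \gamma_k = \gamma_l + mh$. We have $F^m(D_r) \subseteq D_r$ if $m \geq 0$, and $F^m(D_r) = L^m(D_r)$ if $m \leq 0$. Hence
\[ \alpha'_\gamma(C) = \iota_l(F^m(C')) \subseteq \iota_l(D_r) \cup \alpha_\gamma(\iota_k(D_r)). \]
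Together with \eqref{eq:horn}, this proves (a). It also shows that $\alpha'_\gamma(C) \to v$ when $\gamma \in S$ and $|l| \to \infty$, which proves (c). If $l$ is constant while $\gamma \to \infty$ in $S$, then $m \to +\infty$, so $\alpha'_\gamma(C) \to \iota_l(\Lambda)$. This proves (b).
\end{proof}

\noindent \textbf{Step 2.}
Let $p \colon Y' \to N$ be the quotient by $\alpha'$, so that $N$ is a connected $n$-manifold. Call a homeomorphism of $N$ \emph{elementary} if it has compact support in an evenly covered open set, and let $\Gamma$ be the group which these generate. With $O$ and $\chi$ as in Lemma~\ref{lem:model}(5), the maps
\[ \kappa_j = p \circ \iota^j \circ \chi^{-1} \colon \R^n \to N \]
are embeddings. Let $O_j = \kappa_j(\R^n)$, and let $u_j \colon O_j \to \R$ be the first coordinate of $\kappa_j^{-1}$.

\begin{claim}
\label{claim:coordinates}
Let $\mathcal{E} \subset N$ be a finite union of disjoint cells, and let $I$ be a set of $n$ indices. There are $\varphi_j \in \Gamma$, $j \in I$, such that $\varphi_j(\mathcal{E}) \subset O_j$ and the functions $u_j \circ \varphi_j$, $j \in I$, separate the points of $\mathcal{E}$.
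\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:coordinates}]
We may assume that $I = \{1,\ldots,n\}$. The map $\iota^j \circ (\iota^1)^{-1}$ is an orientation-preserving diffeomorphism near the point $\iota^1(\chi^{-1}(0))$ of the connected open set $Y' \cap R \subset \R^n$. Its germ there is the germ of a finite composition of diffeomorphisms supported in arbitrarily small balls of $Y' \cap R$. Indeed, we may push the point in small steps along a path to its image, and then correct the germ in a small ball. Projecting each step to $N$, we obtain an element of $\Gamma$ which agrees with $\kappa_j \circ \kappa_1^{-1}$ near $\kappa_1(0)$.

Let $\varrho_j$ be a rotation of $\R^n$ such that the first coordinate of $\varrho_j(x)$ is $x_j$. Near $0$ it agrees with a compactly supported homeomorphism. Hence some $\psi_j \in \Gamma$ agrees with $\kappa_j \circ \varrho_j \circ \kappa_1^{-1}$ near $\kappa_1(0)$. On some neighborhood $U$ of $\kappa_1(0)$, the functions $u_j \circ \psi_j$ are then the $n$ coordinates of $\kappa_1^{-1}$.

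Since finite sets do not separate $N$, an element of $\Gamma$ moves the centers of the cells of $\mathcal{E}$ into $U$. Preceding it by radial contractions of the cells, we obtain $\psi \in \Gamma$ with $\psi(\mathcal{E}) \subset U$. Let $\varphi_j = \psi_j \circ \psi$.
\end{proof}

The set $p(A^* \sm (\Lambda \cup Q)^*)$ is a union of finitely many disjoint tori, which miss the cell $p(E)$. A torus is covered by the interiors of four closed disks. Each such disk lifts to a lake, and can be thickened in the $z$-direction to a thin cell. So there are sets $\mathcal{E}_1,\ldots,\mathcal{E}_4 \subset N$, each a finite union of disjoint cells, whose interiors cover these tori and $p(\intr E)$. Partition $\{1,\ldots,4n\}$ into sets $I_1,\ldots,I_4$ of size $n$. Apply Claim~\ref{claim:coordinates} to each pair $\mathcal{E}_i,I_i$, to obtain $\varphi_1,\ldots,\varphi_{4n} \in \Gamma$.

\medskip
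\noindent \textbf{Step 3.}
Choose cones $S_j \subset \{0\} \cup \intr S$ which meet pairwise only at $0$, with $h_j \in \intr S_j$. Write each $\varphi_j$ as a product of elementary homeomorphisms. For each factor $\varphi$, choose one sheet over its evenly covered set, and let $\varphi^0$ be the homeomorphism of $Y'$ which copies $\varphi$ on that sheet and is the identity elsewhere. For $\Delta \subseteq G$, put
\[ \varphi^\Delta = \prod_{\gamma \in \Delta} \alpha'_\gamma \circ \varphi^0 \circ \alpha'_{-\gamma}. \]
The supports in this product are disjoint and locally finite, so $\varphi^\Delta$ is a homeomorphism of $Y'$.

Replacing each factor $\varphi$ of $\varphi_j$ by $\varphi^G$ gives a lift $\widetilde{\varphi}_j$ of $\varphi_j$ which commutes with $\alpha'$. Replacing it instead by $\varphi^{S_j \cap G}$ gives a homeomorphism $\Psi_j$ of $Y'$. Let $\Psi = \Psi_1 \circ \cdots \circ \Psi_{4n}$, extended by the identity to a bijection of $M$. Define
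\[ \beta_\gamma = \Psi \circ \alpha'_\gamma \circ \Psi^{-1}, \qquad \pi = \pi_0 \circ \Psi^{-1}. \]
The map $\Psi$ need not be continuous on $M$, so we must check that $\beta_\gamma$ and $\pi$ are.

Let $B \subset Y'$ be the union of the supports of the finitely many maps $\varphi^0$. All the maps just constructed from them are the identity off $\alpha'_G(B)$. By properness, each factor moves $\alpha'_\gamma(B)$ into translates $\alpha'_{\gamma'}(B)$ with $|\gamma' - \gamma|$ bounded. Consequently, if $\gamma \in G$ is far enough from $\bigcup_j \partial S_j$, then on $\alpha'_\gamma(B)$ we have
\begin{equation}
\label{eq:Psi}
\Psi^{\pm 1} = \widetilde{\varphi}_j^{\,\pm 1} \textrm{ if } \gamma \in S_j, \qquad \Psi^{\pm 1} = \mathrm{id} \textrm{ if } \gamma \notin \textstyle\bigcup_j S_j.
\end{equation}

Fix $\gamma \in G$. By \eqref{eq:Psi}, the bijection $\alpha'_{-\gamma} \circ \beta_\gamma$ is the identity off $\alpha'_\Delta(B)$, where $\Delta$ is the set of points of $G$ within some fixed distance of $\bigcup_j \partial S_j$. All but finitely many points of $\Delta$ lie in $S$, so $\alpha'_\Delta(B) \cup \{v\}$ is compact by Claim~\ref{claim:limits}(c). This bijection also restricts to a homeomorphism of the open set $Y' \supseteq \alpha'_\Delta(B)$. It is therefore a homeomorphism of $M \sm \{v\}$, and hence of $M$. Thus $\beta$ is an action.

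Similarly, $\Psi$ is the identity off $\alpha'_S(B) \subset Y'$, which is closed in $M \sm \Lambda^*$ by Claim~\ref{claim:limits}(b). So $\Psi$ is a homeomorphism of $M \sm \Lambda^*$. It follows that $\pi$ maps the open set $\Psi(M \sm A^*)$ homeomorphically onto $M \sm \{v\}$, and maps its complement to $v$. Hence $\pi$ is continuous, and (1) holds. Property (2) follows from Claim~\ref{claim:limits}(a).

\medskip
\noindent \textbf{Step 4.}
We show that $\beta$ is expansive near $\Psi(x)$ whenever $x \in Y'$ and $p(x) \in \intr \mathcal{E}_i$.

Let $U$ be a compact neighborhood of $x$ which $p$ maps injectively into $\mathcal{E}_i$. If $U$ is small enough, then for each $j \in I_i$ there is $\tau_j \in G$ such that $\alpha'_{\tau_j} \circ \widetilde{\varphi}_j$ maps $U$ into $\iota^j(O)$. On $U$, write this map as $\iota^j \circ \zeta_j$, with $\zeta_j \colon U \to O$. Then $\chi_1 \circ \zeta_j = u_j \circ \varphi_j \circ p$.

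The set $\alpha'_{\tau_j + kh_j}(U)$ meets $\alpha'_\gamma(B)$ only for $\gamma$ within bounded distance of $kh_j$. So by \eqref{eq:Psi} there is $k_0$ such that, on $U$,
\begin{equation}
\label{eq:late}
\beta_{\tau_j + kh_j} \circ \Psi = \widetilde{\varphi}_j \circ \alpha'_{\tau_j + kh_j} = \iota^j \circ F^k \circ \zeta_j \qquad (k \geq k_0,\ j \in I_i).
\end{equation}
Shrink $U$ so that $F^k(\zeta_j(U))$ has diameter less than $\delta$ for $0 \leq k < k_0$ and $j \in I_i$.

Let $x',x'' \in U$ be distinct. By the choice of the $\varphi_j$, there is $j \in I_i$ with $\chi_1(\zeta_j(x')) \neq \chi_1(\zeta_j(x''))$. By Lemma~\ref{lem:model}(5), some $F^k$ with $k \geq 0$ moves $\zeta_j(x')$ and $\zeta_j(x'')$ more than $\delta$ apart, and necessarily $k \geq k_0$. The forward iterates of $O$ lie in a compact set, on which $\iota^j$ is an embedding. So by \eqref{eq:late}, $\beta$ moves $\Psi(x')$ and $\Psi(x'')$ apart by at least a positive constant independent of $x',x''$, as required.

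In particular, $\beta$ is expansive near each point of $\pi^{-1}(\intr E) = \Psi(\intr E)$. Finally, $\pi^{-1}(v) = \Psi(A^*)$ contains the closed invariant set $(\Lambda \cup Q)^*$, on which $\beta = \alpha'$ is expansive. The rest of $\pi^{-1}(v)$ is the image under $\Psi$ of the preimage of the tori of Step 2. It is cocompact, and $\beta$ is expansive near each of its points. By Lemma~\ref{lem:criterion}(1), $\beta$ is expansive on $\pi^{-1}(v)$.
\end{proof}

\section{Actions on triangulated manifolds}
\label{sec:triangulated}

We now construct an action to which Proposition~\ref{prop:separate} can be applied repeatedly. Condition (3) below ensures that the applications do not interfere with one another.

\begin{prop}
\label{prop:base}
Let $M$ be a closed PL $n$-manifold. There are an action $\alpha$ on $M$, a closed invariant set $K$, and finitely many funnels $(Y_i,v_i,S_i)$ with small cells $E_i \subset Y_i$, such that:
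\begin{enumerate}
\item $\alpha$ is expansive on $K$, and $v_i \in K$ and $Y_i \cap K = \emptyset$ for each $i$;
\item $M \sm K = \alpha_G(C_0)$ for some compact $C_0 \subset \bigcup_i \intr E_i$; and
\item if $i \neq j$, $C \subset Y_i$ is compact, and $H$ is a horn of the $j$-th funnel, then $\alpha_\gamma(C) \cap H = \emptyset$ for all but finitely many $\gamma \in S_i \cap G$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a diagonal projective action on a triangulation. Each edge is fixed pointwise by a cyclic subgroup, and in Steps 2--4 we alter the action to remove these invariant arcs. The funnels are found in Steps 5 and 6.

\medskip
\noindent \textbf{Step 1.}
Fix a PL triangulation of $M$, and name its vertices by distinct integers. Write $(x_u)$ for the barycentric coordinates of $x \in M$, and $\St(\sigma) = \{x : x_u > 0 \textrm{ for all vertices } u \textrm{ of } \sigma\}$ for the open star of a simplex $\sigma$. Let $M^{(1)}$ be the $1$-skeleton. Put $a_u = (u,u^2) \in \R^2$, so that no three of these points are collinear. Define an action $\lambda$ of $\R^2$, and by restriction of $G$, by
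\[ \lambda_\gamma(x)_u = \frac{x_u \exp\langle \gamma,a_u \rangle}{\sum_w x_w \exp\langle \gamma,a_w \rangle}. \]

This action translates the functions $\log(x_u/x_w)$. Using these functions as coordinates, we see that $G$ acts properly on $\St(\sigma)$ for each triangle $\sigma$. We also see that each non-empty $\R^2$-invariant open set contains a translation chart lying in an open $n$-simplex.

Moreover, $M \sm M^{(1)}$ is cocompact. Indeed, if $x$ has at least three non-zero coordinates, then the epigraph of $\gamma \mapsto \max_u (\log x_u + \langle \gamma,a_u \rangle)$ is a convex polyhedron containing no line, so it has a vertex. At the corresponding $\gamma \in \R^2$, three coordinates of $\lambda_\gamma(x)$ are maximal, and hence at least $1/(n+1)$. Points with three such coordinates form a compact subset of $M \sm M^{(1)}$, and $\R^2/G$ is compact.

Let $e$ be an edge with vertices $v < w$. Put $g = (1,0)$ and $f_e = \pm(v+w,-1)$, so that $g,f_e$ is a basis of $G$. On $\St(e)$ define
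\[ t_e(x) = \frac{\log(x_w/x_v)}{w - v}. \]
Then $\lambda_{\tau g}$ adds $\tau$ to $t_e$, and $\lambda_{\tau f_e}$ preserves $t_e$. Let $X_e = t_e^{-1}(0)$, and identify $\R \times X_e$ with $\St(e)$ by $(t,c) \mapsto \lambda_{tg}(c)$. The ratios $x_u/x_v$, for vertices $u$ of the link of $e$, exhibit $X_e$ as the open cone over this link, which is an $(n-2)$-sphere. The map $\lambda_{\tau f_e}$ multiplies $x_u/x_v$ by $\exp(\tau\mu_u)$, where $\mu_u = \pm(u-v)(w-u) \neq 0$.

Call $e$ \emph{definite} if these numbers $\mu_u$ all have the same sign, and in that case choose the sign of $f_e$ to make them negative. Otherwise call $e$ \emph{indefinite}.

\medskip
\noindent \textbf{Step 2.}
Let $e$ be definite. Each non-constant orbit of the flow $\lambda_{\tau f_e}$ on $X_e$ crosses the sphere $\sum_u x_u/x_v = 1$ (summed over the link) exactly once. So we may identify $X_e$ with $\R^{n-1}$, with this flow given by multiplication by $2^{-\tau}$. Let $\iota$ be the inclusion of the slab $Z = [0,1] \times \R^{n-1}$ in $\St(e)$, and let $\gamma_k = kg + \nu|k|f_e$.

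If the integer $\nu$ is large, then for each vertex $u$ of the link, $x_u/x_v$ tends uniformly to $0$ on $\iota_k(D_r)$ as $|k| \to \infty$. Also $t_e \in [k,k+1]$ there. So this is a socket, with $v_- = v$ and $v_+ = w$. Plug it. The map $\Theta^{-1}$ extends continuously to $v$ and $w$, fixing them, because it moves points only within the sets $\iota_k(D)$. It therefore carries the sockets of the other definite edges to sockets of the new action, and we may plug them all in turn.

Write $M_1$ for $M$ with the resulting action. By means of the maps $\Theta^{-1}$, we regard $M_1$ as obtained from $M$ by replacing the interior of each definite edge $e$ with a copy $A_e^*$ of $A^*$. The inclusion of the rest of $M$ into $M_1$ is continuous and equivariant, and away from the vertices it is an open embedding. The star of $e$ is replaced by an open set $Z_e^*$, homeomorphic to $\R^n$, on which the action is given by \eqref{eq:plug}. For $x \in Z \sm A$, the point $x$ of the $k$-th slab of $Z_e^*$ is identified with the point $\lambda_{\gamma_k}(\theta(x))$ of $\St(e)$.

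Let $U_e = Z_e^* \sm (\Lambda \cup \Sigma)_e^*$. This is an invariant open set. It is connected by \ref{T:dim}, and the action on it is proper by Lemma~\ref{lem:model}(3). The set $\theta(\Sigma \sm Q)$ is closed in $Z \sm J$, is $L$-invariant, and misses $Z^0$. Since $(Z \sm J)/L$ is compact, it also misses $\{(t,y,z) : |z| < \varepsilon y\}$ for some $\varepsilon > 0$. This inequality defines an $\R^2$-invariant open subset of $\St(e)$. Hence $U_e$ contains a translation chart lying in an open $n$-simplex.

\medskip
\noindent \textbf{Step 3.}
For the indefinite edges we thicken a family of hypersurfaces, in the manner of Denjoy. Choose real numbers $r_e$, one for each indefinite edge, which together with $1$ are linearly independent over $\mathbb{Q}$. The \emph{walls} are the sets
\[ W_{e,k} = \{x \in \St(e) : t_e(x) = r_e + k\} \subset M_1 \qquad (e \textrm{ indefinite},\ k \in \Z). \]
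A point of $M_2$ consists of a point $x \in M_1$ and numbers $s_{e,k} \in [0,1]$, for all $k$ and all indefinite $e$ with $x \in \St(e)$. These are required to satisfy $s_{e,k} = 0$ if $t_e(x) < r_e + k$, and $s_{e,k} = 1$ if $t_e(x) > r_e + k$.

Let $d_e(x)$ be the distance from $x$ to $M_1 \sm \St(e)$. We topologize $M_2$ by the coordinates $x$ and $d_e(x)s_{e,k}$, the latter being $0$ off $\St(e)$. Then $M_2$ is a closed subset of the product of $M_1$ with a Hilbert cube. The projection $\rho \colon M_2 \to M_1$ has connected fibers.

Lift the action to $M_2$ as follows. If $\gamma = ag + bf_e$, then the coordinate $s_{e,k+a}$ of the image of a point is $\psi^b(s_{e,k})$, where $\psi(s) = s^2$. This is clearly continuous over $\St(e)$, and the factor $d_e$ makes it continuous elsewhere.

For a finite set $\mathcal{W}$ of walls, let $M(\mathcal{W})$ be defined like $M_2$, but using only the coordinates of the walls in $\mathcal{W}$. Thus $M(\emptyset) = M_1$.

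\begin{claim}
\label{claim:walls}
Each projection $M_2 \to M(\mathcal{W})$ is a near-homeomorphism. If $R$ is a translation chart lying in an open $n$-simplex, then $\rho^{-1}(R)$ is a translation chart.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:walls}]
Let $W = W_{e,k} \notin \mathcal{W}$, where $e$ has vertices $v < w$. Let $W'$ and $U$ be the preimages in $M(\mathcal{W})$ of $W$ and $\St(e)$. We first show that $W'$ is collared on both sides in $U$.

Fix $x \in W$, and consider the graph formed by the edges which have a wall containing $x$. This graph has no cycle. Indeed, the logarithms of the ratios of consecutive coordinates around a cycle sum to $0$, contrary to the choice of the $r_e$. Delete $e$ from the graph, and let $V$ be the vertex set of the component of $w$. Consider the flow which multiplies the coordinates indexed by $V$ by $\exp(\tau)$ and then normalizes. It preserves all open stars, and it increases $t_e$ at a constant rate.

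Near $x$ and for small $\tau$, this flow preserves each wall in $\mathcal{W}$ and each of its sides. To see this, let $e'$ be the edge of such a wall. If the wall contains $x$, or if both coordinates of $x$ at the ends of $e'$ vanish, then $V$ contains both ends of $e'$ or neither, so $t_{e'}$ is preserved. In the remaining cases, all points of $\St(e')$ near $x$ lie strictly on one side of the wall. So the local flow lifts to $M(\mathcal{W})$, keeping the $s$-coordinates fixed. This gives local collars, and \ref{T:collar} applies.

The space $M(\mathcal{W} \cup \{W\})$ is obtained from $M(\mathcal{W})$ by replacing $W'$ with $W' \times [0,1]$. Given $0 < \varepsilon < 1$, take a closed collar on one side of $W'$ so thin that the arc issuing from each $x' \in W'$ has diameter less than $\varepsilon \min\{1,d(x',M(\mathcal{W}) \sm U)\}$. Map each inserted interval, together with the adjoining collar arc, homeomorphically onto that collar arc in the standard way, and use the projection elsewhere. The result is a bijection onto $M(\mathcal{W})$ within $\varepsilon$ of the projection. The bound on diameters makes it continuous also over the complement of $U$, so it is a homeomorphism. Enumerating the remaining walls expresses $M_2$ as an inverse limit, and the first assertion follows from \ref{T:limit}.

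In $R$ the walls are locally finite and form finitely many orbits. Insert them one orbit at a time, and pass to the quotients by $G$. Each step replaces a closed two-sided hypersurface, collared by the argument above, with an interval bundle over it. The bundle is trivial, since the group of increasing homeomorphisms of $[0,1]$ is contractible. Absorbing it into a collar as before, we see that $\rho^{-1}(R)/G \to R/G$ is homotopic to a homeomorphism. Lifting the homotopy, starting from $\rho$, gives an equivariant homeomorphism $\rho^{-1}(R) \to R$.
\end{proof}

\noindent \textbf{Step 4.}
The preimage in $M_2$ of the interior of an indefinite edge $e$ is a line. It is made up of open \emph{gaps}, on which some $s_{e,k}$ lies in $(0,1)$, alternating with closed arcs
\[ I_{e,k} = \{s_{e,k} = 1,\ s_{e,k+1} = 0\} \cap \rho^{-1}(e). \]
These arcs are permuted by $G$, and they converge to the ends of $e$ as $k \to \pm\infty$.

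Each $I_{e,k}$ is cellular. Indeed, let $\mathcal{W} = \{W_{e,k},W_{e,k+1}\}$. The part of $M(\mathcal{W})$ over $\St(e)$ is a copy of $\R \times X_e \approx \R^n$, and $I_{e,k}$ is the full preimage in $M_2$ of a straight segment in it. Take a thin cell around this segment, and pull it back by a homeomorphism close to the projection $M_2 \to M(\mathcal{W})$. This gives arbitrarily small cell neighborhoods of $I_{e,k}$.

Let $M_3$ be obtained from $M_2$ by collapsing each $I_{e,k}$ to a point, and let $\alpha$ be the induced action. Applying \ref{T:cellular} in disjoint neighborhoods of the arcs, with diameters tending to $0$, shows that $M_3 \approx M_2 \approx M$. So it suffices to prove the Proposition for $M_3$.

Let $K \subset M_3$ consist of the vertices, the collapsed arcs, and the sets $(\Lambda \cup Q)_e^*$ for definite $e$. It is closed and invariant. By Lemmas~\ref{lem:plug} and \ref{lem:criterion}(2),(3), the action is expansive on $K$. The complement of $K$ consists of the gaps, the punctured lakes, and the set
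\[ M^\circ = \rho^{-1}(M \sm M^{(1)}). \]
Each of these three parts is cocompact, so $M_3 \sm K = \alpha_G(C_0)$ for some compact $C_0$. The set $M^\circ$ is open, and it is dense since its complement has dimension at most $2$.

\medskip
\noindent \textbf{Step 5.}
We attach an invariant open set $Y_\sigma$ to each triangle or edge $\sigma$. For a triangle, let $Y_\sigma = \rho^{-1}(\St(\sigma))$. For a definite edge, let $Y_e = \rho^{-1}(U_e)$. For an indefinite edge, call a point of $\St(e)$ \emph{mixed} if it has non-zero coordinates at two vertices $u,u'$ of the link with $\mu_u < 0 < \mu_{u'}$. Let $Y_e$ consist of the points over $\St(e)$ which either lie over a mixed point or have some $s_{e,k} \in (0,1)$. All these sets miss the arcs $I_{e,k}$, so we may regard them as subsets of $M_3$. Their union is $M_3 \sm K$.

\begin{claim}
\label{claim:Y}
Each $Y_\sigma$ is connected and contains a translation chart, and $\alpha$ is proper on it.
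\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:Y}]
The map $\rho$ is equivariant and closed, with connected fibers. So for triangles and definite edges, the Claim follows from Steps 1 and 2 and Claim~\ref{claim:walls}.

Let $e$ be indefinite. Its link is connected because $n \geq 3$, so some edge of the link joins vertices of opposite signs. Thus the mixed points form a non-empty $\R^2$-invariant open set, and $Y_e$ contains a translation chart. Forgetting the coordinates of the walls of other edges maps $\rho^{-1}(\St(e))$ onto a copy of $\R \times X_e$, by a closed map with connected fibers. The set $Y_e$ is the preimage of a set $(T \times X_e) \cup (\R \times X')$ with $T$ and $X'$ non-empty, so it is connected.

If $\alpha$ is not proper on $Y_e$, there are $x_i \to x$ and $\gamma_i = m_i g + m_i' f_e \to \infty$ with $\alpha_{\gamma_i}(x_i) \to x'$, where $x,x' \in Y_e$. Considering $t_e$ shows that $m_i$ is bounded. By symmetry we may assume that $m_i' \to +\infty$. Then the coordinates of $\rho(x)$ with $\mu_u > 0$ vanish, and so do those of $\rho(x')$ with $\mu_u < 0$. Neither point is mixed, so each of $x,x'$ has a coordinate $s_{e,k}$ in $(0,1)$. This is impossible, since $\psi^{m_i'} \to 0$ uniformly on compact subsets of $(0,1)$.
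\end{proof}

Each point of $Y_\sigma$ lies in the interior of a cell which misses its other translates and some translation chart in $Y_\sigma$. For the chart, take $\R^2$ times a small ball inside a given chart. Cover $C_0$ by the interiors of finitely many such cells $E_i \subset Y_i$, where $Y_i = Y_{\sigma_i}$, and let $v_i$ be any vertex of $\sigma_i$.

\medskip
\noindent \textbf{Step 6.}
It remains to choose the cones. Each compact $C \subset Y_\sigma$ has an open neighborhood $U$ such that $\rho(U \cap M^\circ)$ lies in a compact subset of $\St(\sigma) \subset M$. For a definite edge this holds because $\theta$ maps $D_r \sm A$ into $D_r$ for $r \geq r_0$, and otherwise it holds by continuity of $\rho$. Also, a sequence in $M^\circ$ converges to a vertex if its image in $M$ does. Since $M^\circ$ is dense, the formula for $\lambda$ now gives the following, for compact sets $C \subset Y_\sigma$ and $C' \subset Y_{\sigma'}$.
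\begin{enumerate}[label=(\alph*)]
\item If $v$ is a vertex of $\sigma$, and $\langle \gamma,a_u - a_v \rangle \to -\infty$ for every $u \neq v$, then $\alpha_\gamma(C) \to v$.
\item There is $c > 0$ such that whenever $\alpha_\gamma(C) \cap C' \neq \emptyset$, we have $\langle \gamma,a_{u'} - a_u \rangle \geq -c$ for all vertices $u$ of $\sigma$ and $u'$ of $\sigma'$.
\end{enumerate}

Fix a vertex $v$, and write vectors as $\gamma = \xi \cdot (1,0) + \eta \cdot (2v,-1)$. For $u \neq v$, put $b_u = 1/(u-v) \in [-1,1]$. Then
\begin{equation}
\label{eq:weights}
\langle \gamma,a_u - a_v \rangle = (u-v)^2(b_u\xi - \eta).
\end{equation}
To each index $i$ with $v_i = v$, attach the pair $(\min b_u,\max b_u)$, where $u$ runs over the vertices of $\sigma_i$ other than $v$. Number these indices so that the pairs are lexicographically non-decreasing. Choose disjoint non-degenerate intervals $[\varepsilon_i,\varepsilon_i'] \subset (0,\frac{1}{2})$ in increasing order, and let
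\[ S_i = \{\gamma : \varepsilon_i\eta \leq \xi \leq \varepsilon_i'\eta\}. \]
By (a) and \eqref{eq:weights}, $(Y_i,v_i,S_i)$ is a funnel. Thus (1) and (2) hold.

Property (3) is immediate if $v_i \neq v_j$, since the compact set $H \cup \{v_j\}$ misses $v_i$. Suppose $v_i = v_j = v$ and $i < j$, and let $C \subset Y_i$ and $C' \subset Y_j$ be compact. Choose $\varepsilon \in (\varepsilon_i',\varepsilon_j)$, and put $\ell(\gamma) = \xi - \varepsilon\eta$. We show that $\ell$ is bounded below on the set
\[ \Delta = \{\gamma \in G : \alpha_\gamma(C) \cap C' \neq \emptyset\}. \]
If $\sigma_i = \sigma_j$, then $\Delta$ is finite by properness. Otherwise, by our numbering, there are vertices $u$ of $\sigma_i$ and $u'$ of $\sigma_j$, different from $v$, with $b_u < b_{u'}$. Applying (b) to the pairs $u,v$ and $v,u'$, we obtain
\[ b_u\xi - c \leq \eta \leq b_{u'}\xi + c \qquad \textrm{on } \Delta. \]
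Hence $\xi$ is bounded below and $\eta \leq |\xi| + c$. So $\ell \geq \xi - \frac{1}{2}(|\xi| + c)$ is bounded below.

On the other hand, $\ell$ is negative on $S_i \sm \{0\}$ and positive on $S_j \sm \{0\}$. So only finitely many pairs $\gamma \in S_i \cap G$, $\gamma' \in S_j \cap G$ have $\gamma - \gamma' \in \Delta$, that is, $\alpha_\gamma(C) \cap \alpha_{\gamma'}(C') \neq \emptyset$. This proves (3) for both orders of $i$ and $j$.
\end{proof}

\section{Expansive actions on closed manifolds}
\label{sec:main}

\begin{thm}
\label{thm:main}
Every closed PL manifold of dimension at least three admits an expansive action of $\Z^2$.
\end{thm}

\begin{proof}
Start with the data of Proposition~\ref{prop:base}. We discard the funnels one at a time, changing the action as we go. At each stage we maintain properties (1) and (3) of that Proposition for the remaining funnels, together with the following form of (2):
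\begin{enumerate}[label=(2$'$)]
\item $M \sm K = \alpha_G(C_0)$ for a compact set $C_0$, and $\alpha$ is expansive near each point of $C_0$ which is not interior to one of the remaining cells $E_i$.
\end{enumerate}

Suppose the $j$-th funnel remains, and let $v = v_j$. Apply Proposition~\ref{prop:separate} to this funnel and $E_j$. We obtain $\beta$ and $\pi$, with $\pi$ equal to the identity off a horn $H \subset Y_j$. By compactness, $\pi$ restricts to a conjugacy from $M \sm \pi^{-1}(v)$ onto $M \sm \{v\}$. Replace $\alpha$ by $\beta$. Replace $K$, $C_0$, and the remaining $Y_i$ and $E_i$ with $i \neq j$, by their preimages under $\pi$. Keep $v_i$ and $S_i$ unchanged.

Since $K$ misses $Y_j$, the action $\beta$ agrees with $\alpha$ on $K$, and $\pi$ is the identity there. Hence $\pi^{-1}(K) = K \cup \pi^{-1}(v)$, and these two sets meet only at $v$. By Lemma~\ref{lem:criterion}(2), $\beta$ is expansive on $\pi^{-1}(K)$.

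Let $i \neq j$, and let $C \subset Y_i$ be compact. For all but finitely many $\gamma \in S_i \cap G$, the set $\alpha_\gamma(C)$ misses $H$ by (3), and then
\[ \beta_\gamma(\pi^{-1}(C)) = \pi^{-1}(\alpha_\gamma(C)) = \alpha_\gamma(C). \]
These sets converge to $v_i$, so $(\pi^{-1}(Y_i),v_i,S_i)$ is a funnel for $\beta$. Smallness of the cells and property (3) are preserved by the conjugacy.

If $\alpha$ is expansive near a point $x \neq v$, then $\beta$ is expansive near $\pi^{-1}(x)$, by uniform continuity of $\pi$. It is also expansive near each point of $\pi^{-1}(\intr E_j)$. Thus (2$'$) holds with the $j$-th funnel discarded.

When no funnels remain, the action is expansive by Lemma~\ref{lem:criterion}(1).
\end{proof}

\begin{cor}
Every finitely generated nilpotent group which is not virtually cyclic acts expansively on every closed PL manifold of dimension at least three. In particular, it acts expansively on $\mathbb{S}^n$ for each $n \geq 3$.
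\end{cor}

\begin{proof}
The abelianization of such a group has rank at least two, so the group maps onto $\Z^2$. Compose this homomorphism with the action of Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion and questions}
\label{sec:discussion}

The assumption $n \geq 3$ is essential to our argument. In Proposition~\ref{prop:separate}, it ensures that a Plykin attractor does not separate $Y$, so that its lakes can be reached by the stable foliations of the other attractors. On a surface the lakes are cut off from the outside. Since the circle admits no expansive nilpotent action, Theorem~\ref{thm:main} leaves exactly one sphere of positive dimension undecided.

\begin{question}
Does $\mathbb{S}^2$ admit an expansive action of $\Z^d$ for some $d \geq 2$?
\end{question}

In our actions, infinitely many copies of a Plykin attractor accumulate at a fixed point, and the construction gives no control of derivatives there.

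\begin{question}
Does $\mathbb{S}^3$ admit an expansive action of $\Z^2$ by $C^1$ diffeomorphisms?
\end{question}

Finally, the results of Sections~\ref{sec:plugs} and \ref{sec:funnels} hold for topological manifolds. The triangulation is used only in Proposition~\ref{prop:base}.

\begin{question}
Does every closed topological manifold of dimension at least four admit an expansive action of $\Z^2$?
\end{question}

\end{document}
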